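\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theo]{Remark}

\newcommand\Cb{\mathbb{C}}
\newcommand\Zb{\mathbb{Z}}
\newcommand\one{\mathbf{1}}
\newcommand\Hk{\mathcal{H}}
\newcommand\Zbif{Z_{\mathsf{bif}}}
\newcommand\ZSU{\mathcal{Z}_{\mathrm{SU}(2)}}
\newcommand\tauIII{\tau_{\mathrm{III}}}

\begin{document}

\noindent{\LARGE\textbf{Painlev\'e III ($D_8$) tau function and deformed hook lengths}}
\vspace{0.6cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A theorem of Gavrylenko and Lisovyy identifies the generic tau function of
Painlev\'e~III~($D_8$), the Fredholm determinant of a generalized Bessel kernel, and the dual
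partition function of pure $\mathrm{SU}(2)$ gauge theory. We give an elementary proof of this
theorem, including the dependence on the Stokes data. All three objects reduce to one sum over
partitions whose hook lengths are measured on a deformed lattice. Its partial sums are Hankel
determinants, so the Painlev\'e equation follows from Jacobi's determinant identity.
\end{abstract}

\section{Introduction}

Gamayun, Iorgov and Lisovyy \cite{GIL13} conjectured that the tau function of the
Painlev\'e~III equation of type $D_8$ is a Fourier series of Nekrasov partition functions
\cite{Nek}, that is, a dual partition function in the sense of \cite{NO}. Gavrylenko and Lisovyy
\cite{GL17} established this in the stronger form
\begin{equation}\label{main}
\mathrm{const}\cdot\tauIII(t\,|\,\sigma,\eta)=C(\nu)\,t^{\nu^2}\det(\one-K)
=\sum_{n\in\Zb}e^{4\pi i n\eta}\,\ZSU(t\,|\,\nu+n),\qquad \nu=\sigma+\tfrac12 .
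\end{equation}
Here $\sigma\in\Cb\setminus\frac12\Zb$ and $\eta\in\Cb$ are the Stokes data of the solution,
$C(\nu)$ is a normalization constant, and $K$ is an integral operator built from Bessel functions.

The proof in \cite{GL17} cuts a Riemann-Hilbert problem into two model problems, attaches
projection operators to them, and differentiates the resulting determinant. Cafasso, Gavrylenko
and Lisovyy \cite{CGL} shortened this analytic part by recognizing such determinants as Widom
constants; one still needs two factorizations of a matrix loop and a trace formula. The passage
from minors of $K$ to Nekrasov functions is a separate computation, which rests on
\cite[Appendix~A]{GL16}.

The relation between tau functions and Fourier series has also been derived from the monodromy of
conformal blocks \cite{ILTe}, from representations of the super Virasoro algebra \cite{BS1,BS2},
from the Nakajima-Yoshioka blowup relations \cite{BS3}, and from a coset construction \cite{BFT}.
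These arguments draw on substantial results of representation theory or geometry, and do not
involve $K$. The closest to ours are those of Bershtein and Shchechkin \cite{BS2,BS3}, who reduce
the problem to a pair of Toda equations. We use the same reduction.

Our observation is that these Toda equations can be read off the series once it is suitably
written. Place the particles of a single Maya diagram $S$ on the lattice $\Zb+\frac12\pm\nu$, and
let $\Hk(S)$ be the product of its hook lengths, measured as differences of lattice points. We
study the sum of $\Hk(S)^{-2}$, with a factor proportional to $t^x$ for a particle at $x$. The
factors of $\Hk(S)$ can be grouped in three ways.
\begin{itemize}
\item Grouped by particles, they give a Vandermonde determinant. Partial sums of the series are
then Hankel determinants, and the Toda equations follow.
\item Grouped by particles and holes, they give a Cauchy determinant. The series is then
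$\det(\one-K)$.
\item Grouped by the two sublattices, they give the Nekrasov factors and the Barnes function
prefactor.
\end{itemize}
The Stokes data are found by comparing one Laurent coefficient as $t\to0$. No Riemann-Hilbert
problem has to be solved, and no Fredholm determinant is differentiated. Apart from textbook facts
on determinants, partitions and special functions, the only input is the existence of the decaying
solution of a linear ODE at an irregular singular point.

Several ingredients are borrowed. Merging a pair of charged partitions into one is the blending of
Nekrasov and Okounkov \cite{NO}, and at $\nu=\frac14$ our sum becomes their sum with Plancherel
weights. Hankel determinants of finite exponential sums are the classical solutions of the open
Toda chain \cite{Moser}. Mironov and Morozov \cite{MM} obtained Hankel determinants for Fourier
transformed 4-point conformal blocks under integrality conditions on the momenta, and discussed the
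2-periodic Toda chain in the pure gauge limit. The determinants used here are different: they are
truncations of the pure gauge series itself. Our convergence estimate is modelled on \cite{ILTy},
and the Fourier coefficients of $K$ are computed by the method of \cite{GL17}.

Section~\ref{sec2} defines the Stokes data and relates them to the behavior of a solution at
$t=0$. Section~\ref{sec3} introduces the hook sum and proves the first equality in (\ref{main})
(Theorem~\ref{thFr}). Section~\ref{sec4} proves the second (Theorem~\ref{thNek}).

Throughout, $t$ and $z$ lie on the universal cover of $\Cb^*$, $\delta=t\partial_t$,
$\Zb'=\Zb+\frac12$, and $\sigma_{x,y,z}$ are the Pauli matrices. For $\sigma\notin\frac12\Zb$ and
$\eta\in\Cb$ we write
\begin{equation}\label{notation}
\nu=\sigma+\tfrac12,\qquad \gamma_+=\Gamma(2\nu),\qquad \gamma_-=\Gamma(1-2\nu),\qquad
\kappa=e^{2\pi i\eta}\,\frac{\gamma_-}{\gamma_+},
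\end{equation}
so that $\gamma_+\gamma_-=\pi/\sin2\pi\nu$.

\section{Isomonodromy setup}\label{sec2}

\subsection{Linear system and its symmetry}

The linear problem for Painlev\'e III ($D_8$) is
\begin{equation}\label{LS}
z\partial_zY=A(z)Y,\qquad
A(z)=\begin{pmatrix} v & r-z\\ q/z-1 & -v\end{pmatrix},\qquad qr=t.
\end{equation}
It is the system of \cite{GL17}, where $v$ is written as $-p/q$. Put
$\mathcal G(z)=\frac{1}{i\sqrt2}\,z^{\sigma_z/4}
\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. In the variable $\xi=\sqrt z$, the
function $\mathcal G^{-1}Y$ solves a system with coefficient matrix
$-2\sigma_z+(2v-\frac12)\sigma_x\xi^{-1}+O(\xi^{-2})$. The local theory of irregular singular
points \cite{FIKN,Sibuya} therefore gives the following. For every $(v,q,r)\in\Cb^3$, with $qr=0$
allowed, there is a unique vector solution $\psi$ such that
\begin{equation}\label{psi}
\psi(z)=\frac{1}{i\sqrt2}\,z^{\sigma_z/4}\left[\binom11+O(z^{-1/2})\right]e^{-2\sqrt z}
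\end{equation}
as $z\to\infty$ in closed subsectors of $|\arg z|<3\pi$. It is holomorphic in $(z,v,q,r)$, and the
error term is locally uniform in $(v,q,r)$.

The singularity at $z=0$ is a mirror image of the one at infinity. Choose a square root $\rho$ of
$-r$ and set
\[
R=\begin{pmatrix}0&\rho\\-\rho^{-1}&0\end{pmatrix},\qquad Y^\vee(z)=R\,Y(t/z).
\]
Since $R\,A(t/z)R^{-1}=-A(z)$ and $R^2=-\one$, the map $Y\mapsto Y^\vee$ acts on solutions of
(\ref{LS}), and its square is $-1$.

\subsection{Monodromy}\label{submon}

Define
\[
Y^{(\infty)}(z)=\bigl(\psi(z),\; i\psi(e^{-2\pi i}z)\bigr),\qquad
Y^{(0)}(z)=\bigl(i\psi^\vee(e^{-2\pi i}z),\;\psi^\vee(z)\bigr).
\]
By (\ref{psi}), these matrices have determinant $1$ and satisfy
\begin{equation}\label{canon}
\begin{aligned}
Y^{(\infty)}(z)&=\mathcal G(z)\bigl[\one+O(z^{-1/2})\bigr]e^{-2\sigma_z\sqrt z},
&& z\to\infty,\quad -\pi<\arg z<3\pi,\\
Y^{(0)}(z)&=\rho^{\sigma_z}\mathcal G(z/t)\bigl[\one+O(z^{1/2})\bigr]e^{2\sigma_z\sqrt{t/z}},
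&& z\to0,\quad -\pi<\arg (z/t)<3\pi.
\end{aligned}
\end{equation}
As $\rho^{\sigma_z}\mathcal G(z/t)=\mathcal G(z)(-q/\sqrt t)^{-\sigma_x/2}$, they are exactly the
canonical solutions of \cite{GL17}. The Stokes data consist of the connection matrix
$E=(Y^{(0)})^{-1}Y^{(\infty)}$ and the trace $\chi$ of the monodromy around $z=0$. The latter fixes
the whole monodromy matrix, because the Cayley-Hamilton theorem gives
$Y^{(0)}(e^{2\pi i}z)=Y^{(0)}(z)\left(\begin{smallmatrix}0&i\\i&\chi\end{smallmatrix}\right)$.

For a given $t$, the Stokes data determine the system. Indeed, for two systems with the same data,
the ratio $Y_1^{(\infty)}(Y_2^{(\infty)})^{-1}=Y_1^{(0)}(Y_2^{(0)})^{-1}$ is single-valued on
$\Cb^*$. By (\ref{canon}) it is bounded, hence constant. The same formulas show that it is upper
unitriangular at $\infty$ and lower triangular at $0$, so it equals $\one$.

The generic stratum is $\chi\neq\pm2$. On it, write $\chi=2\cos2\pi\nu$ and decompose
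$\psi=\psi_++\psi_-$, where
\begin{equation}\label{floquet}
\psi_\pm(z)=\pm\frac{\psi(e^{2\pi i}z)-e^{\mp2\pi i\nu}\psi(z)}{2i\sin2\pi\nu},\qquad
\psi_\pm(e^{2\pi i}z)=e^{\pm2\pi i\nu}\psi_\pm(z).
\end{equation}
Both summands are nonzero, since $Y^{(\infty)}$ is invertible. The map $\vee$ reverses the loop
around $0$, so it exchanges the two eigenlines of the monodromy. Its square being $-1$, there is an
$\eta\in\Cb$ such that
\begin{equation}\label{eta}
(\psi_\mp)^\vee=i\,e^{\pm2\pi i\eta}\,\psi_\pm .
\end{equation}
In the basis $(\psi_+,\psi_-)$, the solutions $Y^{(\infty)}$ and $Y^{(0)}$ have the matrices
\[
\begin{pmatrix}1& ie^{-2\pi i\nu}\\ 1& ie^{2\pi i\nu}\end{pmatrix},\qquad
\begin{pmatrix}-e^{2\pi i(\eta-\nu)}& ie^{2\pi i\eta}\\
-e^{-2\pi i(\eta-\nu)}& ie^{-2\pi i\eta}\end{pmatrix}.
\]
With $\sigma=\nu-\frac12$, this gives the parameterization used in \cite{ILTy,GL17}:
\begin{equation}\label{stokes}
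\chi=-2\cos2\pi\sigma,\qquad
E=\frac1{\sin2\pi\sigma}\begin{pmatrix}\sin2\pi\eta&-i\sin2\pi(\eta+\sigma)\\
i\sin2\pi(\eta-\sigma)&\sin2\pi\eta\end{pmatrix}.
\end{equation}
We say that the system \emph{has Stokes data} $(\sigma,\eta)$ if (\ref{stokes}) holds. The other
choice of $\rho$ shifts $\eta$ by $\frac12$, which has no effect on (\ref{main}).

\subsection{Painlev\'e equation and tau function}

The system (\ref{LS}) is compatible with $\delta Y=B(z)Y$, where
$B(z)=-\left(\begin{smallmatrix}0&r\\q/z&0\end{smallmatrix}\right)$, if and only if
$\delta q=(1-2v)q$ and $\delta v=r-q$. Equivalently,
\begin{equation}\label{P3}
\delta^2\ln q=2q-\frac{2t}{q},\qquad v=\delta\ln\rho .
\end{equation}
The first equation is Painlev\'e III ($D_8$). Its tau function is defined, up to a constant factor,
by
\begin{equation}\label{tau}
\delta\ln\tauIII=\zeta:=v^2-q-r .
\end{equation}
Differentiation gives $\delta\zeta=-q$.

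Let us recall why the Stokes data are constant along a solution of (\ref{P3}). By compatibility,
$\psi+(\delta\psi-B\psi)$ solves (\ref{LS}). It also satisfies (\ref{psi}), so $\delta\psi=B\psi$
by uniqueness. The identities $\delta R=v\sigma_zR$ and $v\sigma_z+R\,(A+B)(t/z)\,R^{-1}=B(z)$ then
give $\delta\psi^\vee=B\psi^\vee$. Both canonical solutions thus obey $\delta Y=BY$, and $\chi$,
$E$ do not depend on $t$.

\subsection{Bessel limit}

Let
\[
j_u(z)=z^{-u}I_{2u}(2\sqrt z)=\sum_{n\ge0}\frac{z^n}{n!\,\Gamma(n+1+2u)},\qquad
\Phi(z)=\begin{pmatrix} j_\sigma(z)& iz\,j_{-\sigma}(z)\\ -j_\nu(z)& -i\,j_{-\nu}(z)\end{pmatrix}.
\]
The relations $j_u'=j_{u+1/2}$ and $(z\partial_z+2u)j_u=j_{u-1/2}$ show that
$\Phi(z)z^{\nu\sigma_z}$ solves (\ref{LS}) for $(v,q,r)=(\nu,0,0)$. In particular,
$\det\Phi(z)=\det\Phi(0)=-i/(\gamma_+\gamma_-)$. For these parameters,
\begin{equation}\label{psi0}
i\sqrt{2\pi}\;\psi(z)=\gamma_+\gamma_-\,\Phi(z)\,z^{\nu\sigma_z}\binom1i
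=2\begin{pmatrix}\sqrt z\,K_{2\nu-1}(2\sqrt z)\\ K_{2\nu}(2\sqrt z)\end{pmatrix},
\end{equation}
because $K_u(x)=\frac{\pi}{2\sin\pi u}\bigl(I_{-u}(x)-I_u(x)\bigr)$ behaves as
$\sqrt{\pi/2x}\,e^{-x}$ at infinity.

The next formula is classical \cite{IN,FIKN}, as is the idea of computing the monodromy at $t=0$
\cite{Jimbo}. The symmetry $\vee$ allows us to prove it without matching asymptotic expansions.

\begin{lemma}\label{lemlimit}
Let $0<\Re\nu<\frac12$ and $\eta\in\Cb$. If a solution of (\ref{P3}) satisfies $v\to\nu$ and
$t^{-\nu}\rho\to i\kappa$ as $t\to+0$, then it has Stokes data $(\sigma,\eta)$.
\end{lemma}

\begin{proof}
Since $r=-\rho^2$ and $q=t/r$, we have $(v,q,r)\to(\nu,0,0)$. The trace $\chi$ is continuous in
$(v,q,r)$ and independent of $t$, so $\chi=2\cos2\pi\nu$. Hence (\ref{eta}) holds with some
constant $\eta'$ in place of $\eta$.

The functions $z^{\mp\nu}\psi_\pm$ are holomorphic on $\Cb^*$. Let $c_+$ be the constant Laurent
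coefficient of the first component of $z^{-\nu}\psi_+$, and $c_-$ that of the second component of
$z^{\nu}\psi_-$. The coefficient of $z^\nu$ in the first component of
$R\,\psi_-(t/z)=ie^{2\pi i\eta'}\psi_+(z)$ gives the exact relation
\[
t^{-\nu}\rho\,c_-=i\,e^{2\pi i\eta'}c_+ .
\]
Now $c_\pm$ are integrals over the fixed circle $|z|=1$. By (\ref{floquet}) and the continuity of
$\psi$ in the parameters, their limits can be read off (\ref{psi0}):
$i\sqrt{2\pi}\,c_\pm\to\gamma_\mp$. Therefore
$e^{2\pi i\eta'}=\kappa\gamma_+/\gamma_-=e^{2\pi i\eta}$.
\end{proof}

\section{Fredholm determinant representation}\label{sec3}

\subsection{Hook sums}

Let $2\nu\notin\Zb$. The numbers $k+s\nu$ with $k\in\Zb'$ and $s=\pm1$ are then distinct. We call
them \emph{sites}, call $s$ the \emph{color}, and order the set $\Lambda$ of sites by
\[
\cdots\prec k-\nu\prec k+\nu\prec k+1-\nu\prec k+1+\nu\prec\cdots
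\]
Let $\Lambda_>$ and $\Lambda_<$ be the halves with $k>0$ and $k<0$. The map $x\mapsto-x$ exchanges
them and reverses the order.

A \emph{Maya diagram} is a subset $S\subset\Lambda$ for which $\mathsf p=S\cap\Lambda_>$ and
$\mathsf h=\Lambda_<\setminus S$ are finite. Its \emph{charge} is $|\mathsf p|-|\mathsf h|$. A
\emph{hook} of $S$ is a pair $y\prec x$ with $x\in S$ and $y\notin S$. For a site $x$ of color $s$,
put $f(x)=s\kappa^st^x$, and define
\begin{equation}\label{W}
\Hk(S)=\prod_{\text{hooks}}(x-y),\qquad
W(S)=\frac1{\Hk(S)^2}\,\frac{\prod_{x\in\mathsf p}f(x)}{\prod_{y\in\mathsf h}f(y)},\qquad
T_c=\sum_{S\text{ of charge }c}W(S).
\end{equation}

To see that these sums converge, number the sites consecutively. Diagrams of charge $c$ then
correspond to partitions $\lambda$, and hooks to boxes of $\lambda$. The number of steps from $y$
to $x$ is the usual hook length \cite[\S I.1]{Mac}; let $\Hk_\lambda$ be the product of these
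lengths. On a compact set of parameters $(t,\nu,\eta)$, the difference $|x-y|$ is at least
$\varepsilon>0$ times the number of steps, and $|f(x)/f(y)|\le L$ for neighboring sites. The
diagram $S$ arises from the hookless diagram $S_c$ by $|\lambda|$ one-step moves, so
\[
|W(S)|\le|W(S_c)|\,(L/\varepsilon^2)^{|\lambda|}\,\Hk_\lambda^{-2}.
\]
The hook formula and $\sum_{|\lambda|=n}(\dim\lambda)^2=n!$ give
$\sum_{|\lambda|=n}\Hk_\lambda^{-2}=1/n!$. Thus $T_c$ converges normally on compact sets. It is
holomorphic in $(t,\nu,\eta)$ and may be differentiated termwise.

Suppose next that $S=\{x\in\Lambda:\Re x<a\}$ for a real $a$, and let $c$ be its charge. Any other
diagram of charge $c$ is obtained by moving finitely many elements of $S$ to sites with strictly
larger real part. By dominated convergence,
\begin{equation}\label{lead}
T_c/W(S)\to1,\qquad \delta\bigl(T_c/W(S)\bigr)\to0\qquad\text{as } t\to+0 .
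\end{equation}

\subsection{Toda equations}

For a finite $X\subset\Lambda$, write $\Delta(X)=\prod_{x,y\in X,\;y\prec x}(x-y)$.

\begin{lemma}\label{lemToda}
For every $(\nu,\eta)$, neither $T_0$ nor $T_1$ vanishes identically in $t$, and
\begin{equation}\label{Toda}
T_0\,\delta^2T_0-(\delta T_0)^2=-T_1^2,\qquad T_1\,\delta^2T_1-(\delta T_1)^2=-t\,T_0^2 .
\end{equation}
\end{lemma}

\begin{proof}
Take $N$ large and let $\Lambda_N$ consist of the sites $k\pm\nu$ with $|k|<N$. Consider the
diagrams of charge $c$ with $\mathsf p,\mathsf h\subset\Lambda_N$. They are labeled by the subsets
$X=S\cap\Lambda_N$ of size $2N+c$, and all their hooks lie in $\Lambda_N$. The hooks are the pairs
$y\prec x$ with $x\in X$, $y\in\Lambda_N$, except for those with $y\in X$. Hence
\[
\Hk(S)=\frac{\prod_{x\in X}g_N(x)}{\Delta(X)},\qquad
g_N(x)=\prod_{y\in\Lambda_N,\;y\prec x}(x-y).
\]
Put $F=\prod_{y\in\Lambda_N\cap\Lambda_<}f(y)$ and $\varphi=\sum_{x\in\Lambda_N}f(x)/g_N(x)^2$.
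Since $\delta f(x)=xf(x)$, the Cauchy-Binet formula shows that these diagrams contribute
$D_{2N+c}/F$ to $T_c$, where
\[
D_l=\sum_{X\subset\Lambda_N,\;|X|=l}\Delta(X)^2\prod_{x\in X}\frac{f(x)}{g_N(x)^2}
=\det\bigl(\delta^{i+j}\varphi\bigr)_{i,j=0}^{l-1}.
\]
The Desnanot-Jacobi identity for the last two rows and columns of $D_{l+1}$ reads
$D_l\,\delta^2D_l-(\delta D_l)^2=D_{l+1}D_{l-1}$. It remains true when all $D_l$ are divided by
$F$, which is a constant times a power of $t$. Letting $N\to\infty$, we get
\[
T_c\,\delta^2T_c-(\delta T_c)^2=T_{c+1}T_{c-1}.
\]

The translation $S\mapsto S+1$ raises the charge by $2$ and preserves $\Hk(S)$. As
$f(x+1)=tf(x)$ and $\Lambda_<+1=\Lambda_<\cup\{\frac12-\nu,\frac12+\nu\}$, it multiplies $W(S)$ by
$t^cf(\frac12-\nu)f(\frac12+\nu)=-t^{c+1}$. Therefore $T_{c+2}=-t^{c+1}T_c$. In particular
$T_{-1}=-T_1$ and $T_2=-tT_0$, which proves (\ref{Toda}).

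If one of $T_0$, $T_1$ vanished identically, so would the other by (\ref{Toda}). Then every $T_c$
would vanish, contrary to (\ref{lead}).
\end{proof}

\subsection{Relation to $\tauIII(t)$}

\begin{lemma}\label{lemtau}
The function $q=T_1^2/T_0^2$ is the unique solution of Painlev\'e III ($D_8$) with Stokes data
$(\sigma,\eta)$. Its tau function is $t^{\nu^2}T_0$.
\end{lemma}

\begin{proof}
Equations (\ref{Toda}) say that $\delta^2\ln T_0=-q$ and $\delta^2\ln T_1=-t/q$. Subtracting them
gives (\ref{P3}), where we take $\rho=-i\sqrt t\,T_0/T_1$ and $v=\delta\ln\rho$. Since
$\delta\zeta=-q$, the difference $\zeta-\delta\ln T_0$ does not depend on $t$.

Assume first that $0<\Re\nu<\frac12$. The sites are then ordered by their real parts, so
(\ref{lead}) applies to $S_0=\Lambda_<$ and $S_1=\Lambda_<\cup\{\frac12-\nu\}$. Their weights are
$1$ and $-\kappa^{-1}t^{1/2-\nu}$. As $t\to+0$, we obtain
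\[
t^{-\nu}\rho\to i\kappa,\qquad v\to\nu,\qquad q,r\to0,\qquad \delta\ln T_0\to0 .
\]
Thus $\zeta=\nu^2+\delta\ln T_0$, and Lemma~\ref{lemlimit} gives (\ref{stokes}).

Both sides of these identities are holomorphic on the set of $(\ln t,\nu,\eta)\in\Cb^3$ with
$2\nu\notin\Zb$ and $T_0T_1\ne0$. This set is connected, being the complement of a proper analytic
subset of a domain. The identities therefore hold for all $\nu\notin\frac12\Zb$. Uniqueness was
shown in Subsection~\ref{submon}.
\end{proof}

\subsection{Cauchy matrices}

The generalized Bessel kernel of \cite{GL17} is built from
$\mathbb J_\sigma(z',z)=\Phi(z')^{-1}\Phi(z)$. Explicitly,
\[
\mathbb J_\sigma(z',z)=\frac{\pi}{\sin2\pi\sigma}
\begin{pmatrix}
z'j_\nu(z)j_{-\sigma}(z')-j_\sigma(z)j_{-\nu}(z') &
iz'j_{-\nu}(z)j_{-\sigma}(z')-izj_{-\sigma}(z)j_{-\nu}(z')\\
ij_\nu(z)j_\sigma(z')-ij_\sigma(z)j_\nu(z') &
zj_{-\sigma}(z)j_\nu(z')-j_{-\nu}(z)j_\sigma(z')
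\end{pmatrix}.
\]
In terms of the entire function $\mathsf k(z',z)=(\mathbb J_\sigma(z',z)-\one)/(z-z')$, their
operator is
\begin{equation}\label{K}
K=\begin{pmatrix}0&\mathsf a\\ \mathsf d&0\end{pmatrix},\qquad
\begin{aligned}
\mathsf a(z',z)&=e^{i\pi(\sigma-2\eta)\sigma_z}\,\mathsf k(z',z)\,e^{-i\pi(\sigma-2\eta)\sigma_z},\\
\mathsf d(z',z)&=\frac{t}{zz'}\;t^{\nu\sigma_z}e^{i\pi\sigma\sigma_z}\sigma_y\,
\mathsf k\Bigl(\frac t{z'},\frac tz\Bigr)\,\sigma_ye^{-i\pi\sigma\sigma_z}t^{-\nu\sigma_z}.
\end{aligned}
\end{equation}
The kernels act from the right on square integrable row vectors on a counterclockwise circle
centered at $0$, by $(u\mathsf a)(z)=\frac1{2\pi i}\oint u(z')\mathsf a(z',z)\,dz'$ and likewise
for $\mathsf d$.

\begin{lemma}\label{lemdet}
We have $\det(\one-K)=T_0$.
\end{lemma}

\begin{proof}
For $x=m+\frac12+s\nu\in\Lambda_>$, put
\begin{equation}\label{g}
g(x)=\prod_{x'\in\Lambda_>,\;x'\prec x}(x-x')=\frac{m!\;\Gamma(m+1+2s\nu)}{\gamma_s}.
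\end{equation}
Let $S$ have charge $0$. Its hooks inside $\Lambda_>$ contribute
$\prod_{x\in\mathsf p}g(x)/\Delta(\mathsf p)$ to $\Hk(S)$. Those inside $\Lambda_<$ contribute
$\prod_{y\in\mathsf h}g(-y)/\Delta(\mathsf h)$, and the remaining ones contribute
$\prod_{x\in\mathsf p,\,y\in\mathsf h}(x-y)$. By Cauchy's determinant formula,
\begin{equation}\label{cauchy}
\frac1{\Hk(S)}=\pm\det(\mathsf c_{xy})_{x\in\mathsf p,\,y\in\mathsf h},\qquad
\mathsf c_{xy}=\frac1{g(x)\,g(-y)\,(x-y)} .
\end{equation}

We now expand $\mathsf k$ with the help of the Euler operator, as in \cite{GL17}. Label the entries
of $2\times2$ matrices by $\alpha,\beta=\pm1$, with $+$ first, and set $\epsilon_+=1$,
$\epsilon_-=i$. The differential equation for $\Phi(z)z^{\nu\sigma_z}$ gives
\[
(z\partial_z+z'\partial_{z'}+1)\,\mathsf k-\nu[\sigma_z,\mathsf k]
=-\Phi(z')^{-1}\begin{pmatrix}0&1\\0&0\end{pmatrix}\Phi(z)
=\gamma_+\gamma_-\Bigl(\epsilon_\alpha\epsilon_\beta\,
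j_{-\alpha\nu}(z')\,j_{\beta\nu}(z)\Bigr)_{\alpha,\beta}.
\]
For $m,n\ge0$, attach the site $x=m+\frac12-\alpha\nu\in\Lambda_>$ to the mode $z^{-m-1}$ in
component $\alpha$, and the site $y=-n-\frac12-\beta\nu\in\Lambda_<$ to the mode $z^n$ in component
$\beta$. The left side multiplies the coefficient of $z'^mz^n$ in $\mathsf k_{\alpha\beta}$ by
$x-y$. By (\ref{g}), this coefficient is therefore
$\epsilon_\alpha\epsilon_\beta(\gamma_\alpha/\gamma_\beta)\,\mathsf c_{xy}$. Since
$(\sigma_yM\sigma_y)_{\beta\alpha}=\alpha\beta M_{-\beta,-\alpha}$, the nonzero matrix elements of
$\mathsf a$ and $\mathsf d$ are
\[
\mathsf a_{xy}=\epsilon_\alpha\epsilon_\beta\,\frac{\gamma_\alpha}{\gamma_\beta}\,
e^{i\pi(\sigma-2\eta)(\alpha-\beta)}\;\mathsf c_{xy},\qquad
\mathsf d_{yx}=\alpha\beta\,\epsilon_{-\alpha}\epsilon_{-\beta}\,
\frac{\gamma_\alpha}{\gamma_\beta}\,e^{i\pi\sigma(\beta-\alpha)}\,t^{x-y}\;\mathsf c_{xy}.
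\]
They decay factorially. Hence $K$ is of trace class, and $\det(\one-K)$ is the sum of the principal
minors of $-K$.

The nonzero minors are labeled by $\mathsf p\subset\Lambda_>$ and $\mathsf h\subset\Lambda_<$ of
equal size, that is, by diagrams $S$ of charge~$0$. Each of the two prefactors of $\mathsf c_{xy}$
above is a function of $x$ times a function of $y$, and their product is
$-\alpha\beta\kappa^{\beta-\alpha}t^{x-y}=-f(x)/f(y)$. By (\ref{cauchy}), the minor labeled by $S$
equals
\[
(-1)^{|\mathsf p|}\det(\mathsf a_{xy})_{x\in\mathsf p,\,y\in\mathsf h}\,
\det(\mathsf d_{yx})_{y\in\mathsf h,\,x\in\mathsf p}=W(S).\qedhere
\]
\end{proof}

Lemmas~\ref{lemtau} and~\ref{lemdet} together prove the first half of (\ref{main}).

\begin{theo}\label{thFr}
For every $(\sigma,\eta)\in\Cb^2$ with $\sigma\notin\frac12\Zb$, Painlev\'e III ($D_8$) has exactly
one solution with Stokes data (\ref{stokes}). Its tau function is
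\[
\tauIII(t\,|\,\sigma,\eta)=\mathrm{const}\cdot t^{(\sigma+\frac12)^2}\det(\one-K),
\]
where $K$ is given by (\ref{K}).
\end{theo}

\begin{rmk}
At $\nu=\frac14$ the sites are equally spaced, and $\Hk(S)=2^{-|\lambda|}\Hk_\lambda$. If also
$e^{4\pi i\eta}=\pm1$, each one-step move contributes $\mp\sqrt t$. Then
$T_0=\sum_\lambda(\mp4\sqrt t)^{|\lambda|}\Hk_\lambda^{-2}$, and we recover the tau functions
$t^{1/16}e^{\mp4\sqrt t}$ of the two algebraic solutions.
\end{rmk}

\section{Series over Young diagrams}\label{sec4}

\subsection{Hooks between two partitions}

The Nekrasov factor of two partitions $\lambda,\mu$, with transposes $\lambda',\mu'$, is
\begin{equation}\label{Zbif}
\Zbif(u\,|\,\lambda,\mu)=\prod_{(i,j)\in\lambda}\bigl(u+1+\lambda_i-j+\mu'_j-i\bigr)
\prod_{(i,j)\in\mu}\bigl(u-1-\mu_i+j-\lambda'_j+i\bigr).
\end{equation}
Let $\mathsf A\subset\Zb'$ be the set of the numbers $a_i=\lambda_i-i+\frac12$, $i\ge1$. Its
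complement, in increasing order, consists of $\bar a_j=j-\frac12-\lambda'_j$, $j\ge1$, and exactly
$\lambda_i$ of these lie below $a_i$ \cite[\S I.1]{Mac}. Define $\mathsf B$, $b_i$, $\bar b_j$ from
$\mu$ in the same way. For $d\in\Zb$, put
\[
N_d^\downarrow=\#\{a\in\Zb':a\in\mathsf A,\ a-d\notin\mathsf B\},\qquad
N_d^\uparrow=\#\{a\in\Zb':a\notin\mathsf A,\ a-d\in\mathsf B\}.
\]
The following lemma is a version of the known passage between box and particle forms of Nekrasov
factors, cf.\ \cite{NO} and \cite[Appendix~A]{GL16}. We prove it by counting the steps of a walk.

\begin{lemma}\label{lemwalk}
We have $N_d^\uparrow-N_d^\downarrow=d$ and
$\Zbif(u\,|\,\lambda,\mu)=\prod_{d\in\Zb}(u+d)^{\min(N_d^\uparrow,N_d^\downarrow)}$.
\end{lemma}

\begin{proof}
The factors in (\ref{Zbif}) are $u+a_i-\bar b_j$ for $(i,j)\in\lambda$ and $u+\bar a_j-b_i$ for
$(i,j)\in\mu$. Fix $d$ and consider the walk
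\[
w(l)=\#\{j:\bar a_j<l\}-\#\{j:\bar b_j+d<l\},\qquad l\in\Zb .
\]
It makes $N^\uparrow_d$ unit steps up and $N_d^\downarrow$ unit steps down. It equals $0$ for
$l\ll0$ and $d$ for $l\gg0$, which proves the first claim.

A down step occurs at a point $a_i=\bar b_j+d$ and ends at height $\lambda_i-j$. It decreases $|w|$
exactly when $(i,j)\in\lambda$. An up step occurs at a point $\bar a_j=b_i+d$ and ends at height
$j-\mu_i$. It decreases $|w|$ exactly when $(i,j)\in\mu$. The multiplicity of $u+d$ is therefore
the number of steps that decrease $|w|$, namely
$\frac12(N_d^\uparrow+N_d^\downarrow-|d|)=\min(N_d^\uparrow,N_d^\downarrow)$.
\end{proof}

\subsection{Nekrasov functions}

Let $G$ be the Barnes function, so that $G(u+1)=\Gamma(u)G(u)$, and put
$C(\nu)=[G(1+2\nu)G(1-2\nu)]^{-1}$. The partition function of the pure gauge theory is the sum over
pairs of partitions
\begin{equation}\label{ZSU}
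\begin{aligned}
\ZSU(t\,|\,\nu)&=C(\nu)\sum_{\mathsf Y^+,\mathsf Y^-}
\frac{t^{\nu^2+|\mathsf Y^+|+|\mathsf Y^-|}}
{\prod_{s,s'=\pm1}\Zbif\bigl(\nu(s-s')\,|\,\mathsf Y^{s'},\mathsf Y^s\bigr)}\\
&=C(\nu)\sum_{\lambda,\mu}
\frac{t^{\nu^2+|\lambda|+|\mu|}}{\bigl[\Hk_\lambda\Hk_\mu\,\Zbif(2\nu\,|\,\lambda,\mu)\bigr]^2}.
\end{aligned}
\end{equation}
In the second line $(\lambda,\mu)=(\mathsf Y^-,\mathsf Y^+)$. We used the identities
$\Zbif(0\,|\,\lambda,\lambda)=(-1)^{|\lambda|}\Hk_\lambda^2$ and
$\Zbif(-u\,|\,\mu,\lambda)=(-1)^{|\lambda|+|\mu|}\Zbif(u\,|\,\lambda,\mu)$, both immediate from
(\ref{Zbif}).

Separating the two colors, we can write each Maya diagram of charge $0$ uniquely as
\[
S=(\mathsf A+n+\nu)\cup(\mathsf B-n-\nu),
\]
where $n\in\Zb$ and $\mathsf A,\mathsf B$ come from arbitrary partitions $\lambda,\mu$.

\begin{lemma}\label{lemterm}
For this diagram,
\[
C(\nu)\,t^{\nu^2}\,W(S)=e^{4\pi in\eta}\,C(\nu+n)\,
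\frac{t^{(\nu+n)^2+|\lambda|+|\mu|}}
{\bigl[\Hk_\lambda\Hk_\mu\,\Zbif(2\nu+2n\,|\,\lambda,\mu)\bigr]^2}.
\]
\end{lemma}

\begin{proof}
The part of $S$ of color $s$ has charge $sn$. For $\lambda=\mu=\varnothing$ it contributes
$(s\kappa^st^{s\nu})^{sn}\,t^{n^2/2}$ to the product of $f$'s in (\ref{W}), and each added box
contributes $t$. So
\begin{equation}\label{mono}
W(S)=(-\kappa^2)^n\;t^{2n\nu+n^2+|\lambda|+|\mu|}\;\Hk(S)^{-2}.
\end{equation}

The hooks whose ends have the same color contribute $\Hk_\lambda\Hk_\mu$ to $\Hk(S)$. Two sites
$a+n+\nu$ and $a-d-n-\nu$ of different colors differ by $2\nu+2n+d$, and the first comes later
exactly when $d\ge-2n$. For a given $d$, such pairs thus form $N_d^\downarrow$ hooks if $d\ge-2n$,
and $N_d^\uparrow$ hooks otherwise. By Lemma~\ref{lemwalk}, this number exceeds
$\min(N_d^\uparrow,N_d^\downarrow)$ by $|d|$ when $-2n\le d<0$ or $0<d<-2n$, and equals it for all
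other $d$. Hence
\begin{equation}\label{split}
\Hk(S)=\pm\,\Pi_n\,\Hk_\lambda\Hk_\mu\,\Zbif(2\nu+2n\,|\,\lambda,\mu),
\end{equation}
where $\Pi_n$ is the product of $(2\nu+2n+d)^{|d|}$ over the exceptional $d$. With
$(u)_j=\Gamma(u+j)/\Gamma(u)$,
\[
\Pi_n=\prod_{j=1}^{2n}(2\nu)_j\quad(n\ge0),\qquad
\Pi_n=\prod_{j=2n+1}^{0}(2\nu)_j^{-1}\quad(n<0).
\]
Finally, the functional equation of $G$ gives, for every $j\in\Zb$,
\[
\frac{C(\nu+\frac j2)}{C(\nu+\frac{j-1}2)}=\frac{\Gamma(1-2\nu-j)}{\Gamma(2\nu+j)}
=(-1)^j\,\frac{\gamma_-}{\gamma_+}\,(2\nu)_j^{-2}.
\]
Multiplying over the same range of $j$, we find
$e^{4\pi in\eta}\,C(\nu+n)/C(\nu)=(-\kappa^2)^n\,\Pi_n^{-2}$. Together with (\ref{mono}) and
(\ref{split}), this is the claim.
\end{proof}

We now sum Lemma~\ref{lemterm} over $(n,\lambda,\mu)$. The rearrangement is legitimate because
$T_0$ converges absolutely. Lemma~\ref{lemdet} and Theorem~\ref{thFr} then complete the proof
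of~(\ref{main}).

\begin{theo}\label{thNek}
Let $\nu\in\Cb\setminus\frac12\Zb$, $\eta\in\Cb$ and $\sigma=\nu-\frac12$. The dual partition
function converges absolutely and locally uniformly on the universal cover of $\Cb^*$, and
\[
\sum_{n\in\Zb}e^{4\pi in\eta}\,\ZSU(t\,|\,\nu+n)=C(\nu)\,t^{\nu^2}\det(\one-K),
\]
where $K$ is the generalized Bessel kernel (\ref{K}). This function is the tau function of the
Painlev\'e~III~($D_8$) solution with Stokes data $(\sigma,\eta)$. Every solution in the generic
stratum $\chi\ne\pm2$ is obtained in this way.
\end{theo}

\end{document}
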